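\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{A\arabic{condition}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\A}{\mathscr A}
\newcommand{\ee}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Coefficients without proximality or irreducibility]
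{Coefficients of random walks on the general linear group without proximality or irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of independent random matrices with a common law $\mu$ on $\GL(V)$, $V=\R^d$. For every $\mu$, we show that a coefficient $\langle f,G_nv\rangle$ is comparable in probability to an explicit seminorm of $G_n$. The comparison is quantitative when the projective Zariski closure of the walk has a perfect identity component. We deduce the strong law of large numbers for the coefficients under a first moment and absolute strong irreducibility, as suggested by Benoist and Quint, and also for a class of reducible walks. For irreducible walks that need not be proximal, we further obtain the central limit theorem under a second moment, the Berry--Esseen bound under a third moment, and a first-order Edgeworth expansion.
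\end{abstract}

\subjclass[2020]{Primary 60B15, 60F05, 60F15; Secondary 37H15, 22E46}
\keywords{Random walks on groups; coefficients; law of large numbers; Berry--Esseen bound; Edgeworth expansion; proximality}

\maketitle

\section{Introduction}

Let $G_n=g_n\cdots g_1$, where the $g_i$ are independent with law $\mu$ on $\GL(V)$ and $V=\R^d$. The limit theory of the coefficients $\langle f,G_nv\rangle$, $v\in V$, $f\in V^*$, starts with the work of Bellman \cite{Bel54} and of Furstenberg and Kesten \cite{FK60} on positive matrices. For invertible matrices, cancellations can make a coefficient much smaller than the norm. The theory has therefore been developed under two algebraic hypotheses, strong irreducibility and proximality. Under these hypotheses and an exponential moment, Guivarc'h and Raugi \cite{GR85} proved that, for nonzero $v$ and $f$,
\begin{equation}\label{LLN}
\lim_{n\to\infty}\frac1n\log|\langle f,G_nv\rangle|=\lambda\quad\text{a.s.},
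\end{equation}
where $\lambda$ is the first Lyapunov exponent, and that
\begin{equation}\label{CLT}
\lim_{n\to\infty}\PP\left(\frac{\log|\langle f,G_nv\rangle|-n\lambda}{\sigma\sqrt n}\leq t\right)=\Phi(t),
\end{equation}
where $\Phi$ is the standard normal distribution function. In the same setting, Dinh, Kaufmann and Wu \cite{DKW21} obtained the rate $n^{-1/2}$ in \eqref{CLT}, and Xiao, Grama and Liu \cite{XGL22} found the first-order Edgeworth expansion. Keeping both algebraic hypotheses, Benoist and Quint \cite{BQ16} proved \eqref{CLT} under a second moment, and P\'eneau \cite{Pen24} proved \eqref{LLN} under a first moment. For the norm $\|G_n\|$, Cai, Shao, Xiao and Zhang \cite{CSXZ26} recently reached the rate $n^{-1/2}$ under a third moment.

Norms depend much less on the algebraic hypotheses. Their law of large numbers needs none \cite{FK60}, and proximality is not needed for their central limit theorem \cite{BQ16} or their local limit theorem \cite{GQX26}. See also \cite{BM26} for reducible walks with a simple top exponent. For the coefficients, Benoist and Quint \cite[Chapter 14]{BQ16b} suggested that \eqref{LLN} should remain true with absolute strong irreducibility in place of proximality, and with only a first moment. The difficulty is that, without proximality, $G_n/\|G_n\|$ is close to a map of rank $r>1$. This map contains a rotation which depends on the whole trajectory and which can make a coefficient small. He and de Saxc\'e \cite{HdS22} controlled this effect for integer matrices, using expansion modulo primes. The probability of exact vanishing is studied in \cite{Aou13,BB25}.

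The purpose of this paper is to compare coefficients with norms for general $\mu$. We define a seminorm $\|\cdot\|_{f,v}$, which in the usual cases is equivalent to the operator norm on $V$ or on a subquotient of $V$, and prove that \emph{for every} $\mu$,
\begin{equation}\label{intro-tight}
\lim_{\ee\to0}\ \limsup_{n\to\infty}\ \sup_{f,v}\ \PP\big(|\langle f,G_nv\rangle|<\ee\|G_n\|_{f,v}\big)=0.
\end{equation}
When the projective Zariski closure of the walk has a perfect identity component, we prove a stretched exponential form of \eqref{intro-tight}, still with no moment assumption. This gives \eqref{LLN} over $\R$ and $\mathbb C$ with both weakenings suggested by Benoist and Quint, and also for reducible walks with a connected perfect Zariski closure. It also allows us to remove proximality from the Berry--Esseen bound and, for a connected Zariski closure, from the Edgeworth expansion.

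Our proof does not follow the rotation along the trajectory. We freeze all the matrices except the first $k$ and the last $k$, and show that a short random word is unlikely to be very close to a given hyperplane. The Cauchy--Schwarz inequality lowers the dimension of this subspace one step at a time, at the cost of a small ball estimate in an exterior power. This is a quantitative form of an argument of Furstenberg \cite{Fur63}, and similar reductions are used for escape from subvarieties \cite{BB25}. The small ball estimate can be proved one composition factor at a time, which separates the compact and noncompact parts of the problem. For compact images we use a theorem of Varj\'u \cite{Var13}. For noncompact images we pass to quadratic forms and use the pivoting idea of Gou\"ezel \cite{Gou22} and P\'eneau \cite{Pen24}, for which we give a short counting proof. Nonsplit extensions are handled by a quadratic recursion. Finally, the Edgeworth expansion is reduced to the proximal one of \cite{XGL22} by inserting commutators, which randomize the rotation and leave the norm almost unchanged.

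\section{Main results}

Equip $V=\R^d$, $d\geq2$, with a Euclidean norm, and set $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. We say that $\mu$ has a moment of order $p$ if $\int(\log N)^p\,d\mu<\infty$, and an exponential moment if $\int N^\ee d\mu<\infty$ for some $\ee>0$. Let $\Gamma_\mu$ be the semigroup generated by $\supp\mu$. It is \emph{strongly irreducible} if it preserves no finite union of nonzero proper subspaces of $V$, and \emph{absolutely strongly irreducible} if the same holds in $V\otimes\mathbb C$. It is \emph{proximal} if one of its elements has a simple dominant eigenvalue.

Put $\bar g=|\det g|^{-1/d}g$. Let $\GG\subset\GL(V)$ be the Zariski closure of $\{\bar g:g\in\Gamma_\mu\}$, which is a group. Let $\HH$ be the smallest Zariski closed normal subgroup of $\GG$ such that all the $\bar g$, $g\in\supp\mu$, lie in a single coset of $\HH$. The quotient $\GG/\HH$ is commutative and carries the deterministic part of the walk. It is trivial, for instance, if $\supp\mu$ contains the identity. We write $\GG^\circ$ and $\HH^\circ$ for the identity components in the usual topology, which have finite index. Let $\A\subset\End(V)$ be the algebra spanned by $\HH^\circ$, and define
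\begin{equation}\label{seminorm}
\|g\|_{f,v}=\sup\big\{|\langle f,agbv\rangle|:\ a,b\in\A,\ \|a\|\leq1,\ \|b\|\leq1\big\}.
\end{equation}
Clearly $|\langle f,gv\rangle|\leq\|g\|_{f,v}$. We shall use two conditions.

\begin{condition}\label{A1}
The group $\GG^\circ$ is perfect, that is, equal to its commutator subgroup.
\end{condition}

\begin{condition}\label{A2}
The group $\HH^\circ$ acts irreducibly on $V$.
\end{condition}

Condition \ref{A1} implies $\HH^\circ=\GG^\circ$. It holds in every representation of a semisimple group, and for groups such as $\mathrm{SL}_m(\R)\ltimes\R^m$ and $\mathrm{SO}(3)\ltimes\R^3$. Condition \ref{A2} implies strong irreducibility. If $\Gamma_\mu$ is absolutely strongly irreducible, then the Lie algebra of $\GG$ is traceless and irreducible on $V\otimes\mathbb C$, hence semisimple, so both conditions hold. This includes every strongly irreducible proximal $\Gamma_\mu$.

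The seminorm is easy to identify in two cases. Under \ref{A2} we have $\A v=V$ and $f\A=V^*$ for nonzero $v,f$. By compactness there is $c>0$ such that
\begin{equation}\label{irr-norm}
c\|g\|\leq\|g\|_{f,v}\leq\|g\|\qquad\text{whenever }\|v\|=\|f\|=1.
\end{equation}
If $\GG$ is Zariski connected and $\HH=\GG$, then $\A$ contains $\Gamma_\mu$. In this case $\|g\|_{f,v}$ is equivalent, for $g\in\Gamma_\mu$, to the operator norm of $g$ on the subquotient
\[
V_{f,v}=\A v\big/\{u\in\A v:\ \langle f,\A u\rangle=0\}.
\]
The coefficient vanishes identically when $V_{f,v}=0$.

Our first result has no hypothesis.

\begin{theorem}\label{Thm-tight}
Let $\mu$ be any probability measure on $\GL(V)$. For every $\eta>0$ there exist $k\geq1$ and $\ee>0$ such that, for all $n\geq k$, $v\in V$ and $f\in V^*$,
\[
\PP\big(|\langle f,G_nv\rangle|<\ee\|G_n\|_{f,v}\big)\leq\eta.
\]
\end{theorem}

Suppose that $\GG=\HH$ is Zariski connected and $V_{f,v}\neq0$. Then $\log|\langle f,G_nv\rangle|$ and the logarithm of the norm of $G_n$ on $V_{f,v}$ have the same limit laws under any normalization tending to infinity. In particular, a first moment gives the weak law of large numbers for the coefficient.

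For the quantitative version, set
\[
L_n=\sum_{i=1}^n\big(1+\log N(g_i)\big),\qquad T_{n,k}=L_k+L_n-L_{n-k}.
\]

\begin{theorem}\label{Thm-quant}
Assume \ref{A1}. There exist $C,c>0$ such that, for all $k\geq1$, $n\geq2k$, $v\in V$ and $f\in V^*$,
\[
\PP\Big(|\langle f,G_nv\rangle|<e^{-CT_{n,k}}\|G_n\|_{f,v}\ \Big|\ g_{k+1},\ldots,g_{n-k}\Big)\leq Ce^{-k^c}.
\]
If $\GG^\circ$ is semisimple without compact factors, the right-hand side can be replaced by $Ce^{-ck}$.
\end{theorem}

For compact $\GG$, an exponential bound is a Diophantine property closely tied to the spectral gap problem \cite{BdS16}, and we do not address it.

\begin{theorem}\label{Thm-LLN}
Assume \ref{A1} and a moment of order $1$. Let $v$ and $f$ be nonzero.
\begin{enumerate}
\item[(i)] Under \ref{A2}, the strong law \eqref{LLN} holds. In particular, it holds whenever $\Gamma_\mu$ is absolutely strongly irreducible.
\item[(ii)] If $\GG$ is Zariski connected and $V_{f,v}\neq0$, then $\frac1n\log|\langle f,G_nv\rangle|$ converges almost surely to the first Lyapunov exponent of $\mu$ on $V_{f,v}$.
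\end{enumerate}
\end{theorem}

Suppose that $\Gamma_\mu$ is strongly irreducible, $\GG$ is noncompact and $\mu$ has a moment of order $2$. By \cite[Theorem 1.1]{BQ16}, $(\log\|G_n\|-n\lambda)/\sqrt n$ converges to a centered normal law of variance $\sigma^2>0$. Write $\phi=\Phi'$ and
\[
F_n^{v,f}(t)=\PP\left(\frac{\log|\langle f,G_nv\rangle|-n\lambda}{\sigma\sqrt n}\leq t\right).
\]

\begin{theorem}\label{Thm-BE}
Assume \ref{A2} and that $\GG$ is noncompact.
\begin{enumerate}
\item[(i)] Under a moment of order $2$, the central limit theorem \eqref{CLT} holds for all nonzero $v$ and $f$.
\item[(ii)] Under \ref{A1} and a moment of order $2+\delta$, $0<\delta\leq1$, there exists $C>0$ such that $|F_n^{v,f}(t)-\Phi(t)|\leq Cn^{-\delta/2}$ for all $n\geq1$, $t\in\R$ and $\|v\|=\|f\|=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm-Edge}
Assume an exponential moment. Assume also that $\GG$ is Zariski connected, noncompact and irreducible on $V\otimes\mathbb C$. There exist $\kappa\in\R$ and a bounded function $b(v,f)$ such that, uniformly in $t\in\R$ and $\|v\|=\|f\|=1$,
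\[
F_n^{v,f}(t)=\Phi(t)+\frac{\kappa}{6\sigma^3\sqrt n}(1-t^2)\phi(t)-\frac{b(v,f)}{\sigma\sqrt n}\phi(t)+o\Big(\frac1{\sqrt n}\Big).
\]
\end{theorem}

The moments in Theorems \ref{Thm-LLN} and \ref{Thm-BE} are those of the classical theory of independent sums. We have not relaxed the moment or the connectedness assumption in Theorem \ref{Thm-Edge}.

Some algebraic condition is necessary. Take $g_i=R_\theta\otimes h_i$ on $\R^2\otimes\R^2$, where $R_\theta$ is a fixed irrational rotation and the law of $h_i$ is Zariski dense in $\mathrm{SL}_2(\R)$. This walk is strongly irreducible, and it has coefficients of the form $\cos(n\theta)\langle f,h_n\cdots h_1v\rangle$. For a suitable Liouville angle $\theta$, both \eqref{LLN} and \eqref{CLT} fail.

Condition \ref{A1} is also the right one for a strong law valid in all representations. A Zariski connected group with a nonperfect identity component has a nontrivial algebraic morphism $\chi$ to a one-dimensional group. Choose $a$ of infinite order in the image of $\chi$, and a symmetric, compactly supported, Zariski dense $\mu$ carried by $\chi^{-1}\{a^{-1},1,a\}$. By recurrence, $\chi(G_n)=1$ infinitely often. So a nonzero coefficient of some representation vanishes infinitely often along the walk.

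Finally, \eqref{LLN} holds under a first moment for every strongly irreducible walk on $\mathbb C^d$. Indeed, $|\langle f,gv\rangle|^2$ is a real coefficient of the action $A\mapsto gAg^*$ on Hermitian matrices. This action satisfies \ref{A1}, and the associated seminorm is equivalent to $\|g\|^2$, so \eqref{as-comparison} below applies. We do not treat non-Archimedean fields.

\section{Proof of the comparison theorems}

\subsection{Preliminary results}

Theorems \ref{Thm-tight} and \ref{Thm-quant} are homogeneous in $G_n$, and $N(\bar g)\leq N(g)^2$. So in this section we assume that $g=\bar g$ on $\supp\mu$. Our hypotheses are unchanged if the $g_i$ are replaced by their inverses or their transposes.

A \emph{representation} is a finite-dimensional real algebraic representation $U$ of $\GG$, equipped with a Euclidean norm. We write $U^{\GG}$ for its invariant vectors. If $h$ is a block of consecutive steps, we also write $h$ for its product, and $L(h)$ for the sum of the corresponding terms $1+\log N(g_i)$. For each $U$ there is $C_0$ such that $h^{\pm1}$ has norm at most $e^{C_0L(h)}$ on $U$. Since $L(h)\geq1$, constant factors can be absorbed in $e^{CL(h)}$. The constants $C,c>0$ may change from line to line.

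We need the following consequence of Varj\'u's theorem.

\begin{lemma}[\cite{Var13}]\label{Lem-Varju}
Let $K$ be a compact connected semisimple Lie group, and let $\nu$ be a probability measure whose support generates a dense subgroup. There exist $C,c>0$ such that, for all Lipschitz functions $\varphi$ and all $n\geq1$,
\[
\Big|\int\varphi\,d\nu^{*n}-\int_K\varphi(k)\,dk\Big|\leq Ce^{-n^c}\|\varphi\|_{\mathrm{Lip}}.
\]
\end{lemma}

\begin{proof}
Let $\mathrm{gap}_r(\nu)=1-\max\|\pi(\nu)\|$, the maximum being over the nontrivial irreducible unitary representations with highest weight of norm at most $r$. By \cite[Theorem 6]{Var13}, there are $c,r_0,A>0$ depending only on $K$ such that every probability measure $\nu'$ satisfies
\[
\mathrm{gap}_r(\nu')\geq c\,\mathrm{gap}_{r_0}(\nu')(\log r)^{-A}\qquad\text{for large }r.
\]
Since $K$ has no nontrivial abelian quotient, $\nu^{*p}$ tends to the Haar measure \cite{KI40}. Hence $\mathrm{gap}_{r_0}(\nu^{*p})>0$ for some $p$. Approximate $\varphi$ uniformly, within $Cr^{-c}\|\varphi\|_{\mathrm{Lip}}$, by a combination of coefficients of representations of weight at most $r$. The Plancherel formula then bounds the error by $C(r^{-c}+r^Ce^{-cn/(\log r)^A})\|\varphi\|_{\mathrm{Lip}}$. Take $\log r=n^{1/(A+2)}$.
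\end{proof}

For a linear form $F$ on $\End(V)$, put $F^*(g)=\sup\{|F(ag)|:a\in\A,\ \|a\|\leq1\}$. Both comparison theorems follow from a one-sided statement.

\begin{proposition}\label{Prop-main}
{\rm(i)} For every $\eta>0$ there exist $k$ and $\ee>0$ such that, for all $F$,
\[
\PP\big(|F(G_k)|<\ee F^*(G_k)\big)\leq\eta.
\]
{\rm(ii)} Under \ref{A1}, there exist $C,c>0$ such that, for all $F$ and $k$,
\[
\PP\big(|F(G_k)|<e^{-CL_k}F^*(G_k)\big)\leq Ce^{-k^c}.
\]
The bound is $Ce^{-ck}$ if $\GG^\circ$ is semisimple without compact factors.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{Thm-tight} and \ref{Thm-quant}, given Proposition \ref{Prop-main}]
Let $F(g)=\langle f,gv\rangle$, and let $(a_i)$ be a basis of $\A$ in its unit ball. Condition on $g_1,\ldots,g_{n-k}$ and apply (i) to the form $F(\,\cdot\,G_{n-k})$. Outside an event of probability $\eta$,
\[
\max_i|F(a_iG_n)|\leq\ee^{-1}|F(G_n)|.
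\]
Next condition on $g_{k+1},\ldots,g_n$ and apply (i) to the transposed walk, once for each $i$. Outside an event of probability $\eta\dim\A$,
\[
\sup_{b\in\A,\,\|b\|\leq1}|F(a_iG_nb)|\leq\ee^{-1}|F(a_iG_n)|\qquad\text{for all }i.
\]
Here the two applications of (i) may require different values of $k$, and we take $n$ larger than both. Together they give $\|G_n\|_{f,v}\leq C\ee^{-2}|F(G_n)|$, which proves Theorem \ref{Thm-tight}.

Using (ii) instead, the two factors $\ee$ become $e^{-C(L_n-L_{n-k})}$ and $e^{-CL_k}$. Both estimates hold conditionally on $g_{k+1},\ldots,g_{n-k}$, which proves Theorem \ref{Thm-quant}.
\end{proof}

\subsection{Proof of Proposition \ref{Prop-main}(i)}

\begin{lemma}\label{Lem-atoms}
Let $U$ be a representation, and let $X$ be the set of lines of $U$ that are not fixed by $\HH^\circ$. Then $\sup_{x,y\in X}\PP(G_kx=y)\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
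Let $D_p=\{h^{-1}h':h,h'\in(\supp\mu)^p\}$. These sets are symmetric, they increase with $p$, and $g^{-1}D_pg\subset D_{p+1}$ for $g\in\supp\mu$. Hence they generate a group $\Delta$ whose Zariski closure is $\HH$, and $\Delta\cap\HH^\circ$ is Zariski dense in $\HH^\circ$.

Fix $\alpha>0$ and an integer $m\geq2/\alpha$. The $m!$-th powers of the elements of $\HH^\circ$ contain a neighborhood of the identity. So there are $\delta_1,\ldots,\delta_q\in\Delta\cap\HH^\circ$ such that the operators $\delta_i^{m!}$ span the same subspace of $\End(U)$ as $\HH^\circ$. This is an open condition on $(\delta_i)\in\HH^q$. Choose $p$ and $l$ such that each $\delta_i$ is a product of $l$ elements of $D_p$. Let $\gamma=h^{-1}h'$, with $h,h'$ independent of law $\mu^{*p}$. If we replace each $\delta_i$ by a product $\delta_i'$ of $l$ independent copies of $\gamma$, the spanning property holds with some probability $\beta>0$.

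The set $X$ is $\GG$-invariant, since $\HH^\circ$ is normal. Fix $x\in X$, and put $a_k(y)=\PP(G_kx=y)$ and $c_k=\sum_ya_k(y)^2$. Thus $c_k$ is the probability that two independent copies of $G_kx$ coincide. It follows that $c_{k+p}=\E\langle a_k,\gamma a_k\rangle$ in $\ell^2(X)$, and so
\[
\E\|\gamma a_k-a_k\|_2^2=2(c_k-c_{k+p}).
\]
For every integer $J\geq1$ there is $k\leq Jp$ with $c_k-c_{k+p}\leq1/J$. Take $J$ large, independently of $x$. By Markov's inequality, with probability greater than $1-\beta$ all the $ql$ copies of $\gamma$ satisfy $\|\gamma a_k-a_k\|_2<\alpha/(2ml)$. Fix a realization with this property and the spanning property.

Suppose that $a_k(y)\geq\alpha$. For each $i$, the points $(\delta_i')^{-t}y$, $0\leq t\leq m$, all have $a_k$-mass greater than $\alpha/2$, so two of them coincide. Thus $y$ is fixed by every $(\delta_i')^{m!}$, and hence by $\HH^\circ$, a contradiction. Therefore $\max a_k<\alpha$. Since $\max a_k$ is nonincreasing in $k$, the lemma follows.
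\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-main}(i)]
For a representation $U$, define
\[
p_j(k)=\sup\big\{\PP(G_kv\in W,\ \HH^\circ G_kv\not\subset W):\ v\in U,\ \dim W\leq j\big\},
\]
where $W$ runs over subspaces of $U$. This is nonincreasing in $k$, and $p_0(k)=0$. We show by induction that $p_j(k)\to0$. The event is empty if $W$ is $\HH^\circ$-invariant, so assume that it is not.

Write $G_{2k}=hg$, with two blocks of length $k$. The event says that $gv\in h^{-1}W$ and $\HH^\circ gv\not\subset h^{-1}W$. Let $h'$ be an independent copy of $h$. By the Cauchy--Schwarz inequality in $g$, the square of its probability is at most
\[
\PP(h^{-1}W=h'^{-1}W)+p_{j-1}(k).
\]
The first term tends to $0$ uniformly in $W$, by Lemma \ref{Lem-atoms} in an exterior power of $U$. This completes the induction.

Take $U=\End(V)$ with left multiplication, $v=\mathrm{Id}$ and $W=\ker F$. Let $q=[\HH:\HH^\circ]$, and fix $k$ with $p_{\dim U}(k)<\eta/q$. Almost surely $G_k$ lies in one of $q$ fixed cosets $\mathcal C$ of $\HH^\circ$. For $g\in\mathcal C$ we have $F^*(g)\leq\|g\|\,\|F\|_{\mathcal C}$, where $\|F\|_{\mathcal C}$ is the norm of $F$ on the span of $\mathcal C$. The forms on this span with $\|F\|_{\mathcal C}=1$ make up a compact set. So Fatou's lemma gives
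\[
\limsup_{\ee\to0}\ \sup_F\ \PP\big(G_k\in\mathcal C,\ |F(G_k)|<\ee F^*(G_k)\big)
\leq\sup_{\|F\|_{\mathcal C}=1}\PP\big(G_k\in\mathcal C,\ F(G_k)=0\big).
\]
The right-hand side is less than $\eta/q$. Summing over $\mathcal C$ finishes the proof.
\end{proof}

\subsection{Small ball estimates}\label{Sec-balls}

In this subsection we assume \ref{A1} and $\mu(\GG^\circ)=1$. Then $\GG$ is Zariski connected, and $\GG$, $\GG^\circ$ and $\Gamma_\mu$ have the same invariant subspaces in every representation.

\begin{lemma}\label{Lem-pivot}
Let $U$ be an irreducible representation in which some element of $\GG$ is proximal. There exist $C,c>0$ such that, for all unit vectors $v\in U$ and $f\in U^*$,
\[
\PP\big(|\langle f,G_nv\rangle|<e^{-CL_n}\big)\leq Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
By the theorem of Goldsheid and Margulis \cite{GM89}, some word $\gamma$ in $\supp\mu$ is proximal on $U$. Let $\ell_0$ be its length. Up to sign, $\gamma^j/\|\gamma^j\|$ tends to a rank one map $u\otimes\varphi$.

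Put $D=\dim U$ and $q=200D$. By Zariski density and connectedness, neither $\Gamma_\mu u$ nor $\varphi\Gamma_\mu$ lies in a finite union of proper subspaces. So we can choose words $a_i,b_i$, $i\leq q\ell_0$, such that any $D$ of the vectors $a_iu$ are independent, and likewise for the forms $\varphi b_i$. Keep $q$ indices for which the lengths of $a_ib_i$ are congruent modulo $\ell_0$. Let $u_i$ and $\varphi_i$ be the normalizations of $a_iu$ and $\varphi b_i$. By compactness there is $\delta\in(0,1)$ such that, for a uniform index $I$ and all unit $x\in U$ and $y\in U^*$,
\begin{equation}\label{schottky}
\PP(|\varphi_I(x)|<\delta)\leq\tfrac1{200},\qquad \PP(|y(u_I)|<\delta)\leq\tfrac1{200}.
\end{equation}
Choose large $j_i$ such that the words $a_i\gamma^{j_i}b_i$ have a common length $\ell$. They then have neighborhoods $O_i$ in $\GG^\ell$ on which the product $s$ satisfies
\[
\big\|s/\|s\|\mp u_i\otimes\varphi_i\big\|\leq\delta^4/8.
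\]

The measure $\mu^{\otimes\ell}$ dominates $\beta q^{-1}\sum_i\mu^{\otimes\ell}(\,\cdot\,|O_i)$ for some $\beta>0$. We can therefore cut the walk into blocks of length $\ell$ and mark each block independently with probability $\beta$, so that a marked block $s$ has a uniform index $I$ and lies in $O_I$. Write $u_s=u_I$ and $\varphi_s=\varphi_I$. Condition on the positions of the marks and on all the unmarked steps, and let $m$ be the number of marks.

Declare all marked blocks active, and apply the following rules for as long as possible.
\begin{enumerate}
\item[(a)] Deactivate the first active block $s$ if $|\varphi_s(wv)|<\delta\|wv\|$, where $w$ is the product of all the steps before $s$.
\item[(b)] Deactivate the last active block $s$ if $|\langle f,wu_s\rangle|<\delta\|fw\|$, where $w$ is the product of all the steps after $s$.
\item[(c)] Deactivate two consecutive active blocks $s,s'$ if $|\varphi_{s'}(wu_s)|<\delta^2\|w\|$, where $w$ is the product of all the steps between them.
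\end{enumerate}
In each rule, $w$ involves only unmarked steps and blocks deactivated earlier. For fixed $w$, each inequality has probability at most $1/100$ by \eqref{schottky}. For (c), use \eqref{schottky} first to get $\|wu_s\|\geq\delta\|w\|$, and then once more.

Suppose that all the blocks get deactivated. Label each of them (a), (b), first of a pair, or second of a pair. The pairs do not cross, so the labels determine which inequalities hold, and there are at least $m/2$ of them. For each of the at most $4^m$ possible labelings, fix one admissible order of deactivation and reveal the blocks in that order. Each inequality then concerns fresh blocks, and has conditional probability at most $1/100$. Hence all the blocks get deactivated with probability at most $4^m10^{-m}\leq2^{-m}$. Moreover, $\E2^{-m}=(1-\beta/2)^{\lfloor n/\ell\rfloor}$.

Otherwise $G_n=w_ks_k\cdots w_1s_1w_0$, with $k\geq1$ active blocks to which no rule applies. Let $x_1=w_0v/\|w_0v\|$ and $x_{i+1}=w_is_ix_i/(\|w_i\|\|s_i\|)$. Suppose that $|\varphi_{s_i}(x_i)|\geq\frac12\delta^2\|x_i\|$, as is the case for $i=1$. Then
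\[
s_ix_i/\|s_i\|=\pm\varphi_{s_i}(x_i)(u_{s_i}+r_i),\qquad\|r_i\|\leq\delta^2/4.
\]
For $i<k$ this gives $|\varphi_{s_{i+1}}(x_{i+1})|\geq\frac34\delta^2|\varphi_{s_i}(x_i)|$ and $\|x_{i+1}\|\leq\frac54|\varphi_{s_i}(x_i)|$, so the assumption propagates. Since rule (b) does not apply, we obtain
\[
|\langle f,G_nv\rangle|\geq\big(\tfrac34\delta^2\big)^k\,\|fw_k\|\,\|w_0v\|\prod_{i=1}^k\|s_i\|\prod_{i=1}^{k-1}\|w_i\|\geq e^{-CL_n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop-balls}
For every representation $U$ there exist $C,c>0$ such that, for all $x,y\in U$ and $n\geq1$,
\begin{equation}\label{balls}
\PP\big(\dist(G_nx,\R y)<e^{-CL_n}\dist(x,U^{\GG})\big)\leq Ce^{-n^c}.
\end{equation}
The bound is $Ce^{-cn}$ if $\GG^\circ$ is semisimple without compact factors.
\end{proposition}

\begin{proof}
A connected perfect group has no nontrivial character, and it acts trivially on any extension of two trivial representations. Hence $U/U^{\GG}$ has no nonzero invariant vector. Passing to this quotient, we may assume that $U^{\GG}=0$. We may also assume that $\|x\|=1$ and $y\neq0$. In Steps 1 and 2, $U$ is irreducible, so the image of $\GG^\circ$ is a nontrivial connected semisimple group $S$.

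\emph{Step 1: $U$ is irreducible and $S$ is compact.}
Use an invariant norm. The image of $\Gamma_\mu$ is dense in $S$, because compact linear groups are algebraic. The $S$-orbits in the projective space of $U$ are connected, and none is a point, so their diameters are bounded below. Each orbit therefore contains at least $c/r$ disjoint balls of radius $4r$, all of the same invariant measure. It follows that $\{k\in S:\dist(kx,\R y)\leq2r\}$ has Haar measure at most $Cr$. Apply Lemma \ref{Lem-Varju} to $\varphi(k)=\max\{0,2-\dist(kx,\R y)/r\}$. We get
\[
\PP(\dist(G_nx,\R y)\leq r)\leq Cr+Cr^{-1}e^{-n^c}.
\]
Taking $r=e^{-n^c/2}$, with $c\leq1$, proves \eqref{balls}.

\emph{Step 2: $U$ is irreducible and $S$ is noncompact.}
Choose a scalar product for which $S$ is stable under transposition. Fix an Iwasawa decomposition $S=KAN$ with $K$ orthogonal and $A$ symmetric. Let $\chi\neq0$ be the highest restricted weight of $U$, and let $P$ be the orthogonal projection onto its weight space.

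The group $S$ acts on symmetric matrices by $B\mapsto gBg^{\mathsf T}$. The matrix $P$ has weight $2\chi$, and it is fixed by $N$ and by the centralizer of $A$ in $K$. By the Poincar\'e--Birkhoff--Witt theorem, the representation $\mathcal Q$ generated by $P$ has highest weight $2\chi$, with weight space $\R P$. By complete reducibility, $\mathcal Q$ is irreducible. Regular elements of $A$ are proximal on $\mathcal Q$, and $\dim\mathcal Q\geq2$.

Let $\theta(x)$ be the orthogonal projection of $xx^{\mathsf T}$ onto $\mathcal Q$. The map $\theta$ is equivariant. If $\theta(x)=0$, then $\|Pg^{\mathsf T}x\|^2=0$ for all $g\in S$, so $x=0$. Hence $\|\theta(x)\|\geq c$ on the unit sphere. Let $f$ be a unit linear form on $\mathcal Q$ which vanishes at $\theta(y)$. Then
\[
|\langle f,G_n\theta(x)\rangle|=|\langle f,\theta(G_nx)\rangle|\leq2\|G_nx\|\dist(G_nx,\R y).
\]
Lemma \ref{Lem-pivot} gives \eqref{balls}, with the bound $Ce^{-cn}$.

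\emph{Step 3: extensions.}
Let $U'\subset U$ be a subrepresentation for which \eqref{balls} holds. Let $x'$ and $y'$ be the orthogonal projections of $x$ and $y$ onto $U'$, and put $D=\dist(G_nx,\R y)$. We have
\[
\dist(G_nx',\R y')\leq\dist(G_nx',\R y)\leq D+e^{C_0L_n}\dist(x,U').
\]
So, outside an event of probability $Ce^{-n^c}$,
\begin{equation}\label{ext}
1\leq\|x'\|+\dist(x,U')\leq e^{CL_n}\big(D+\dist(x,U')\big).
\end{equation}
Suppose that $U/U'$ has no nonzero invariant vector and also satisfies \eqref{balls}. Then $\dist(x,U')\leq e^{CL_n}D$ outside a similar event, and so $U$ satisfies \eqref{balls}.

\emph{Step 4: $U'\subset U$ is irreducible and $\GG$ acts trivially on $U/U'$.}
By Steps 1 and 2, $U'$ satisfies \eqref{balls}, say with constant $C_1$ and right-hand side $\beta(n)=C_1e^{-n^c}$. For $C\geq\max\{C_0,C_1+1\}$, put
\[
\alpha(n)=\sup_{x,y\in U}\PP\big(\|G_nx-y\|<e^{-CL_n}\|x\|\big).
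\]
Conditioning on the first step shows that $\alpha$ is nonincreasing. We claim that
\begin{equation}\label{recursion}
\alpha(3n)\leq2\alpha(n)^2+\sqrt{\beta(n)}.
\end{equation}

Fix $x$ of norm $1$ and $y$, and write $G_{3n}=hug$, with three blocks of length $n$. Let $\mathcal E$ be the event in the definition of $\alpha(3n)$, and let $p=\PP(\mathcal E)$. On $\mathcal E$,
\begin{equation}\label{two}
\|h(ugx)-y\|<e^{-CL(h)}\|ugx\|,\qquad\|ugx-h^{-1}y\|<e^{-C(L(g)+L(u))}.
\end{equation}
Let $\mathcal E'$ be the same event with $(g,h)$ replaced by an independent copy $(g',h')$. By the Cauchy--Schwarz inequality in $u$, we have $p^2\leq\PP(\mathcal E\cap\mathcal E')$. Put $z=gx-g'x$ and $z'=h^{-1}y-h'^{-1}y$, both of which lie in $U'$.

Consider first the part of $\mathcal E\cap\mathcal E'$ where $\|z\|<e^{-CL(g')}$. Integrate in $h'$, using the first inequality of \eqref{two}, and then in $g'$. Each integration gives a factor $\alpha(n)$, so this part has probability at most $p\alpha(n)^2$. The same holds for the part where $\|z\|<e^{-CL(g)}$. On the remaining part, the second inequality of \eqref{two} gives
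\[
\|uz-z'\|<2e^{-CL(u)}\|z\|\leq e^{-C_1L(u)}\|z\|.
\]
Since $u$ is independent of $(z,z')$, this has probability at most $\beta(n)$. Hence $p^2\leq2p\alpha(n)^2+\beta(n)$, and \eqref{recursion} follows.

Let $b=\min\{2,3^c\}$. Take $n_0$ so large that $\sqrt{\beta(3^jn_0)}\leq\frac18(2/5)^{b^{j+1}}$ for all $j\geq0$. No line of $U$ is fixed by $\HH^\circ=\GG^\circ$. So by Lemma \ref{Lem-atoms} we may also require that $\PP(G_{n_0}x=y)\leq1/20$ for all $x\neq0$ and all $y$. By compactness and Fatou's lemma, $\alpha(n_0)\leq1/10$ once $C$ is large enough. Now \eqref{recursion} gives $\alpha(3^jn_0)\leq\frac14(2/5)^{b^j}$ by induction. Therefore $\alpha(n)\leq C'e^{-n^{c'}}$ for some $C',c'>0$.

It remains to pass from points to lines. Put $a=\dist(x,U')$. By \eqref{ext}, it suffices to show that $D\geq ae^{-CL_n}$ outside an exceptional event, and we may assume that $a>0$. Let $\psi$ be a unit linear form which vanishes on $U'$ and satisfies $\psi(x)=a$. Then $\psi(G_nx)=a$. If $\psi(y)=0$, then $D\geq a$. Otherwise rescale $y$ so that $\psi(y)=a$, and let $ty$ be the point of $\R y$ nearest to $G_nx$. Then $|1-t|\leq D/a$. If $D\leq a/2$, we get $\|y\|\leq2\|G_nx\|$, and so
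\[
\|G_nx-y\|\leq D\big(1+2\|G_nx\|/a\big).
\]
The bound on $\alpha(n)$ gives the required lower bound on $D$.

\emph{Step 5: conclusion.}
We argue by induction on $\dim U$. Let $U_1\subset U$ be an irreducible subrepresentation, and define $U_2$ by $U_2/U_1=(U/U_1)^{\GG}$. By Step 4, $U_2$ satisfies \eqref{balls}. The quotient $U/U_2$ has no nonzero invariant vector, so it satisfies \eqref{balls} by induction. Step 3 concludes. If $\GG^\circ$ is semisimple without compact factors, then $U_2=U_1$ and only Steps 2 and 3 are used, so the bound is exponential.
\end{proof}

\subsection{Proof of Proposition \ref{Prop-main}(ii)}

Assume first that $\mu(\GG^\circ)=1$. Let $U=\A$, with left multiplication, and let $v=\mathrm{Id}$. The orbit of $v$ spans $U$. We prove by induction on $j<\dim U$ that there are $C,c>0$ such that, for all subspaces $W$ of dimension $j$,
\begin{equation}\label{subspaces}
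\PP\big(\dist(G_nv,W)<e^{-CL_n}\big)\leq Ce^{-n^c}.
\end{equation}
This is clear for $j=0$. Let $j\geq1$ and $n\geq2$. Let $w$ be a unit vector of $\wedge^jW$, so that $\dist(x,W)=\|x\wedge w\|$. Let $w_0$ be the orthogonal projection of $w$ onto $(\wedge^jU)^{\GG}$, and put $\ee=\|w-w_0\|$.

We first check that $\ee$ cannot be too small. If an invariant $\omega\in\wedge^jU$ satisfies $v\wedge\omega=0$, then $U\wedge\omega=0$, so $\omega=0$. Hence $\|v\wedge w_0\|\geq c\|w_0\|$. Since $G_nv\wedge w_0=G_n(v\wedge w_0)$, for a suitable $C_0$ we have
\[
\dist(G_nv,W)\geq e^{-C_0L_n}(1-\ee)-e^{C_0L_n}\ee.
\]
So if $C\geq C_0+1$, the event in \eqref{subspaces} forces $\ee\geq e^{-C_1L_n}$, where $C_1=2C_0+2$.

Write $G_n=hg$, with two blocks of lengths as equal as possible, and let $h'$ be an independent copy of $h$. By the Cauchy--Schwarz inequality, it suffices to bound the probability that the event occurs both for $hg$ and for $h'g$. Put
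\[
W_1=h^{-1}W,\qquad W_2=h'^{-1}W,\qquad M=L(g)+\min\{L(h),L(h')\}.
\]
When both events occur,
\begin{equation}\label{both}
\ee\geq e^{-C_1M},\qquad\dist(gv,W_i)\leq e^{-(C-C_0)M}\quad(i=1,2).
\end{equation}

Let $\rho=\max\{\dist(x,W_2):x\in W_1,\ \|x\|=1\}$. This is a symmetric distance on the Grassmannian, for which the Pl\"ucker embedding is Lipschitz. Apply Proposition \ref{Prop-balls} to the inverse walk on $\wedge^jU$, first with $h'$ frozen and then with $h$ frozen. Outside an event of probability $C'e^{-n^c}$, we get
\[
\rho\geq\ee\,e^{-C_2\min\{L(h),L(h')\}}.
\]
Together with \eqref{both}, this gives $\rho\geq e^{-(C_1+C_2)M}$.

Choose, measurably in $(h,h')$, a unit linear form $\psi$ which vanishes on $W_2$ and has norm $\rho$ on $W_1$. The subspace $W_3=W_1\cap\ker\psi$ has dimension $j-1$. If $x$ is within distance $r$ of both $W_1$ and $W_2$, then its projection $x_1$ onto $W_1$ satisfies $|\psi(x_1)|\leq2r$, and so $\dist(x,W_3)\leq3r/\rho$. Therefore
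\[
\dist(gv,W_3)\leq3e^{-(C-C_0-C_1-C_2)M}.
\]
Now $M\geq L(g)$, the subspace $W_3$ is independent of $g$, and $C_0,C_1,C_2$ do not depend on $C$. For $C$ large enough, the induction hypothesis bounds the probability of this event, and \eqref{subspaces} follows. Taking $W=\A\cap\ker F$, we obtain
\begin{equation}\label{connected}
\PP\big(|F(G_n)|<e^{-CL_n}\|F|_{\A}\|\big)\leq Ce^{-n^c}.
\end{equation}

In the general case, let $\tau_j$ be the successive return times of the walk to $\GG^\circ$. The sequence $(G_{\tau_j})$ is a random walk on $\GG^\circ$. Its semigroup contains $\Gamma_\mu\cap\GG^\circ$, and so is Zariski dense in $\GG^\circ$. Thus \eqref{connected} applies to it, and its sum $L_j$ is at most $L_{\tau_j}$. The return times have exponential tails, so $\PP(\tau_j>k)\leq Ce^{-ck}$ for $j=\lceil c_1k\rceil$ with $c_1>0$ small.

On $\{\tau_j=i\}$, $i\leq k$, we have $G_k=wG_{\tau_j}$, where $w=g_k\cdots g_{i+1}$ is independent of $g_1,\ldots,g_i$. Put $F_w(a)=F(wa)$. For $a\in\A$ we have $F(aG_k)=F_w(w^{-1}awG_{\tau_j})$, and the argument of $F_w$ lies in $\A$. Hence $F^*(G_k)\leq e^{CL_k}\|F_w|_{\A}\|$. Apply \eqref{connected} to $F_w$ for each fixed $w$, and sum over $i\leq k$. The resulting factor $k$ is absorbed by decreasing $c$.

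Each step above preserves an exponential bound, which proves the last assertion. \qed

\section{Proof of the limit theorems}

\subsection{Proof of Theorem \ref{Thm-LLN}}

Apply Theorem \ref{Thm-quant} with $k=k_n=\lceil(2\log n)^{1/c}\rceil$, so that the exceptional probabilities are summable. Since $L_n/n$ converges almost surely and $k_n=o(n)$, we have $T_{n,k_n}=o(n)$ almost surely. By the Borel--Cantelli lemma, almost surely, for all large $n$,
\begin{equation}\label{as-comparison}
e^{-o(n)}\|G_n\|_{f,v}\leq|\langle f,G_nv\rangle|\leq\|G_n\|_{f,v}.
\end{equation}
In case (i) the seminorm is equivalent to the norm on $V$. In case (ii) we have $\HH=\GG$, so it is equivalent to the norm on $V_{f,v}$. The theorem of Furstenberg and Kesten \cite{FK60} concludes. \qed

\subsection{Proof of Theorem \ref{Thm-BE}}

Part (i) follows from Theorem \ref{Thm-tight}, \eqref{irr-norm} and the central limit theorem for the norm. For part (ii), write
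\begin{gather*}
Y_n=Y_n(f,v)=\log|\langle f,G_nv\rangle|,\qquad Z_n=\log\|G_n\|,\\
Q_n=\max_{n/2\leq m\leq n}\ \sup_{t\in\R}\ \PP(t\leq Z_m\leq t+1).
\end{gather*}

\begin{lemma}\label{Lem-transfer}
Assume \ref{A1}, \ref{A2} and a moment of order $2$. There exist $C,c>0$ such that, for all $n\geq4$, $t\in\R$, $s\geq0$ and $\|v\|=\|f\|=1$,
\[
\PP(Y_n\leq t<Z_n,\ Z_n-Y_n\geq s)\leq C(1+s)^{-1/2}Q_n+Ce^{-n^c}.
\]
\end{lemma}

\begin{proof}
For $1\leq k\leq n/4$, put $X_k=g_{n-k}\cdots g_{k+1}$ and $E_k=\{Z_n-Y_n\leq C_1T_{n,k}\}$, and let $E_0=\emptyset$. If $C_1$ is large, Theorem \ref{Thm-quant} and \eqref{irr-norm} give $\PP(E_{k-1}^c\,|\,X_k)\leq Ce^{-(k-1)^c}$. They also show that $E_{\lfloor n/4\rfloor}$ fails with probability at most $Ce^{-n^{c'}}$.

Split the rest of the event according to the first $k$ for which $E_k$ holds, and the integer $i\geq0$ for which $2^i\leq T_{n,k}<2^{i+1}$. Since $|Z_n-\log\|X_k\||\leq T_{n,k}$, on the piece $(k,i)$ we have
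\[
s\leq C_12^{i+1},\qquad\big|\log\|X_k\|-t\big|\leq(C_1+1)2^{i+1}.
\]
The second inequality has probability at most $C2^iQ_n$. The variable $T_{n,k}$ is independent of $X_k$, and $\E T_{n,k}^2\leq Ck^2$. Hence
\[
\PP\big(E_{k-1}^c,\ T_{n,k}\geq2^i\,\big|\,X_k\big)\leq C\min\{e^{-(k-1)^c},k^24^{-i}\}\le Ce^{-(k-1)^c/4}k^{3/2}2^{-3i/2}.
\]
Multiply these two bounds, and sum over $k$ and over the $i$ with $C_12^{i+1}\geq s$.
\end{proof}

We use the following reduction \cite[Lemma 4.13]{BQ16}, valid when $\Gamma_\mu$ is strongly irreducible. Let $\mathscr S$ be the closure of $\R\Gamma_\mu$ in $\End(V)$, and let $r$ be the least rank of a nonzero element of $\mathscr S$. Let $W\subset\wedge^rV$ be spanned by the lines $\wedge^r(\pi V)$, where $\pi\in\mathscr S$ has rank $r$. Then $W$ has a largest proper invariant subspace $W_0$, the action $\varrho$ of $\Gamma_\mu$ on $W/W_0$ is strongly irreducible and proximal, and
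\begin{equation}\label{BQ}
C^{-1}\|g\|^r\leq\|\varrho(g)\|\leq\|g\|^r\qquad(g\in\Gamma_\mu).
\end{equation}
Under \ref{A1}, every character of $\GG$ has modulus $1$. As $\GG$ is noncompact, \eqref{BQ} then forces $\dim W/W_0\geq2$.

By \cite[Theorem 2.1]{CSXZ26}, a strongly irreducible proximal walk in dimension at least $2$, with a moment of order $2+\delta$, satisfies the Berry--Esseen bound $Cn^{-\delta/2}$ for the logarithm of its operator norm. Apply this to $\varrho(G_n)$. By \eqref{BQ}, the same bound holds for $Z_n$, and in particular $Q_n\leq Cn^{-\delta/2}$. Since $Y_n\leq Z_n$,
\[
\PP(Y_n\leq t)-\PP(Z_n\leq t)=\PP(Y_n\leq t<Z_n).
\]
Lemma \ref{Lem-transfer} with $s=0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{Thm-Edge}}

Conditions \ref{A1} and \ref{A2} both hold. We keep the notation $\mathscr S$, $r$, $\varrho$, and begin by describing the rotation that has to be randomized.

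\begin{lemma}\label{Lem-M}
There exist a projection $\Pi\in\mathscr S$ of rank $r$ and a compact connected group $M\subset\Pi\mathscr S\Pi$, with identity $\Pi$, which have the following properties.
\begin{enumerate}
\item[(i)] $\Pi\Gamma_\mu\Pi\subset\R M$, and $M$ is semisimple (possibly trivial) and irreducible on $V_+=\Pi V$.
\item[(ii)] For every $\ee>0$ there exist $\ell\geq1$, $a\neq0$ and finitely many words $w_i$ of length $\ell$ in $\supp\mu$, such that each $m\in M$ satisfies $\|a^{-1}w_i-m\|<\ee$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\pi\in\mathscr S$ of rank $r$. By irreducibility there is $g\in\Gamma_\mu$ with $\pi g\pi\neq0$. Then $p=g\pi$ and $p^2$ both have rank $r$, so $V=V_+\oplus\ker p$ with $V_+=pV$. Consider the elements of $\mathscr S$ which have image in $V_+$ and vanish on $\ker p$. They form a closed cone and a semigroup, and by minimality of $r$ the nonzero ones are invertible on $V_+$. Those of determinant $\pm1$ on $V_+$ therefore form a compact subsemigroup of $\GL(V_+)$, hence a group $M_1$. Let $\Pi$ be its identity and $M$ its identity component. We have $\Pi\Gamma_\mu\Pi\subset\R M_1$.

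The finitely many cones $\R mM$, $m\in M_1$, are Zariski closed. Indeed, for an invariant scalar product, $\pm mM$ is the zero set in $\mathrm O(V_+)$ of an even polynomial, which can be made homogeneous using $\operatorname{tr}(x^{\mathsf T}x)/r$. Since $\GG$ is an irreducible variety, $\Pi\GG\Pi$ lies in one of these cones. It contains $\Pi$, so this cone is $\R M$. By Burnside's theorem $\GG$ spans $\End(V)$, so $M$ spans $\End(V_+)$. Thus $M$ is irreducible with finite center, which proves (i).

Let $m_1,\ldots,m_q$ be an $\ee/2$-net of $M$. By \cite{Got49}, each $m_j$ is a commutator $p_jq_jp_j^{-1}q_j^{-1}$ in $M$. Choose words $P_j,Q_j,P_j',Q_j'$ having scalar multiples very close to $p_j,q_j,p_j^{-1},q_j^{-1}$. Let $w_i$ be the product over $j\leq q$ of the words $P_jP_j'Q_jQ_j'$, except that the $i$-th factor is replaced by $P_iQ_iP_i'Q_i'$. All the $w_i$ have the same length and involve the same scalars. So, for a common $a$, $a^{-1}w_i$ is within $\ee/2$ of $m_i$.
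\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Edge}]
For $g\in\Gamma_\mu$, let $\Delta(g)$ be the determinant of $\Pi g\Pi$ on $V_+$. Write $\wedge^r\Pi=\omega\otimes\omega^*$, so that $\Delta(g)=\langle\omega^*,(\wedge^rg)\omega\rangle$. The vector $\omega$ generates $W$. The form $\omega^*$ vanishes on $W_0$, since otherwise $W_0$ would contain $\omega$. Hence $\Delta$ is a nonzero coefficient of $\varrho$.

Theorem 2.1 of \cite{XGL22} gives the expansion of Theorem \ref{Thm-Edge} for strongly irreducible proximal walks with an exponential moment. Applied to $\varrho$, it yields constants $\kappa$ and $b_0$ such that, uniformly in $t$,
\begin{equation}\label{prox-edge}
\PP\big(r^{-1}\log|\Delta(G_n)|\leq t\big)=\Psi_n(t-b_0)+o(n^{-1/2}),
\end{equation}
where
\[
\Psi_n(t)=\Phi(u)+\frac{\kappa(1-u^2)\phi(u)}{6\sigma^3\sqrt n},\qquad u=\frac{t-n\lambda}{\sigma\sqrt n}.
\]
The constants $\lambda$ and $\sigma$ are those of $Z_n$, by \eqref{BQ}. By Taylor's formula, uniformly in $t$, we have $|\Psi_n'|\leq Cn^{-1/2}$ and
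\begin{equation}\label{Taylor}
\begin{gathered}
\E\Psi_n(t-\zeta)=\Psi_n(t-\E\zeta)+O(\E\zeta^2/n),\\
\Psi_{n-j}(t)=\Psi_n(t+j\lambda)+O(j/n)\qquad(0\leq j\leq n/2).
\end{gathered}
\end{equation}
We must prove that $\PP(Y_n\leq t)=\Psi_n(t-b(v,f))+o(n^{-1/2})$, with $b$ bounded.

\emph{Step 1: a randomized coefficient.}
Let $u_0=\Pi u_0$ and $f_0=f_0\Pi$ be unit vectors. Let $m,m'$ be Haar distributed on $M$, independent of each other and of $G_n$. By Lemma \ref{Lem-M}(i), $\Pi G_n\Pi\in\pm|\Delta(G_n)|^{1/r}M$. Hence $Y_n(f_0m',mu_0)$ has the law of
\[
r^{-1}\log|\Delta(G_n)|+\xi,
\]
where $\xi$ is independent of $G_n$ and distributed as $\log|\langle f_0,mu_0\rangle|$. Moreover $\E\xi^2\leq C$. This is trivial if $r=1$, and otherwise it follows from Theorem \ref{Thm-quant} applied to the Haar measure of $M$. With $b_1(f_0,u_0)=b_0+\E\xi$, we deduce from \eqref{prox-edge} and \eqref{Taylor} that, uniformly in $t$, $f_0$ and $u_0$,
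\begin{equation}\label{randomized}
\PP\big(Y_n(f_0m',mu_0)\leq t\big)=\Psi_n\big(t-b_1(f_0,u_0)\big)+o(n^{-1/2}).
\end{equation}

\emph{Step 2: stability.}
Let $f,f',v,v'$ have norms in a fixed compact subset of $(0,\infty)$. We claim that for every $\eta>0$ there is $\eta'>0$ with the following property. If $\|f-f'\|+\|v-v'\|\leq\eta'$, then for large $n$ and all $t$,
\begin{equation}\label{stability}
\PP\big(Y_n(f',v')\leq t,\ Y_n(f,v)>t+\eta\big)\leq\eta n^{-1/2}.
\end{equation}
Indeed, on this event $(1-e^{-\eta})|\langle f,G_nv\rangle|\leq C\eta'\|G_n\|$. So $Y_n(f',v')\leq t\leq Z_n-s$, where $s\to\infty$ as $\eta'\to0$. The claim follows from Lemma \ref{Lem-transfer} and the bound $Q_n\leq Cn^{-1/2}$.

\emph{Step 3: inserting the rotations.}
Fix $\eta>0$. By Theorem \ref{Thm-tight} and \eqref{irr-norm}, there are $k$ and $\eta_1>0$ such that, for all $x\in V$ and $y\in V^*$,
\begin{equation}\label{aligned}
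\PP(\|\Pi G_kx\|<\eta_1\|G_kx\|)\leq\eta,\qquad\PP(\|yG_k\Pi\|<\eta_1\|yG_k\|)\leq\eta.
\end{equation}
Apply Lemma \ref{Lem-M}(ii) with $\ee$ a small multiple of $\eta_1\eta'$. Take $m$ Haar distributed on $M$, select a corresponding word $w_i$, and sample $\gamma$ from $\mu^{\otimes\ell}$ conditioned on a small neighborhood of $w_i$. Then $\|a^{-1}\gamma-m\|\leq2\ee$, and the law of $\gamma$ is at most $\beta^{-1}\mu^{\otimes\ell}$ for some $\beta>0$.

Read the walk from its beginning in blocks of length $k+\ell$. Mark each block independently with probability $\beta$, so that in a marked block the first $k$ steps have law $\mu^{\otimes k}$ and the last $\ell$ steps form an independent copy of $\gamma$. Stop at the first marked block. Do the same from the other end of the walk, reading backwards. Outside an event of exponentially small probability, each reading stops within $n/4$ steps, and
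\[
G_n=A\gamma'X\gamma B.
\]
Here the outer factors use $j$ steps in total, and $j$ has an exponential tail. Given the outer factors, $X$ is distributed as $G_{n-j}$. The pairs $(m,\gamma)$ and $(m',\gamma')$ are independent of each other and of $(A,B,j)$. We realize the outer factors by two independent infinite sequences, so that their law does not depend on $n$. By \eqref{aligned}, the event
\[
\mathcal G=\big\{\|\Pi Bv\|\geq\eta_1\|Bv\|,\ \|fA\Pi\|\geq\eta_1\|fA\|\big\}
\]
has probability at least $1-2\eta$.

On $\mathcal G$, let $u_0$ and $f_0$ be the normalizations of $\Pi Bv$ and $fA\Pi$. Then
\[
\gamma Bv=a\|\Pi Bv\|\big(mu_0+O(\ee/\eta_1)\big),\qquad
fA\gamma'=a\|fA\Pi\|\big(f_0m'+O(\ee/\eta_1)\big).
\]
Apply \eqref{stability} to $X$, in both directions, and then apply \eqref{randomized}. We get
\[
\PP(Y_n\leq t\,|\,A,B,j)=\Psi_{n-j}(t-\zeta)+O(\eta n^{-1/2})+o(n^{-1/2}),
\]
where $\zeta=\log(a^2\|\Pi Bv\|\|fA\Pi\|)+b_1(f_0,u_0)$.

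Outside $\mathcal G$, put $\zeta=\log(\|fA\gamma'\|\|\gamma Bv\|)$. By Theorem \ref{Thm-BE}(ii), the conditional distribution function of $Y_n$ given the outer factors is $\Psi_{n-j}(t-\zeta)+O(n^{-1/2})$. In both cases the constant in $O(\cdot)$ does not depend on $\eta$.

For fixed $\eta$, the variable $\zeta-j\lambda$ has a second moment which is bounded uniformly in $v$ and $f$. Let $b_\eta(v,f)$ be its mean. Averaging over the outer factors and using \eqref{Taylor}, we obtain
\[
\limsup_{n\to\infty}\ \sqrt n\ \sup_{t,v,f}\big|\PP(Y_n\leq t)-\Psi_n\big(t-b_\eta(v,f)\big)\big|\leq C\eta.
\]
Comparing two values of $\eta$ at $t=n\lambda$ shows that the bounded functions $b_\eta$ are uniformly Cauchy as $\eta\to0$. Their limit $b$ is bounded and satisfies the required expansion.
\end{proof}

\end{document}
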